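\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\La}{{\textstyle\bigwedge}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the Darboux Problem for Multi-Dirac Structures and Multisymplectic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The graph of a $k$-form is an integrable multi-Dirac structure exactly when the form is closed. We ask for which linear types integrability produces coordinates in which the form is constant, and we call these the Darboux types. We prove that in dimension $m \ge 35$ almost every type of $k$-forms is a Darboux type if and only if $k \notin \{3, m-4, m-3, m-2\}$. The positive statement has an analogue for multi-Dirac structures that are not graphs. We then determine all Darboux types of degree $3$ and of codegree at most $3$, in every dimension. In degree $3$, the nondegenerate ones are the volume form, the product of a one-form with a symplectic form of rank at least $6$, and the canonical form on the bundle of two-forms of a manifold of dimension at least $4$.
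\end{abstract}

\section{Introduction}

The integrability condition for the Dirac structures of \cite{Courant1990} has a concrete meaning: wherever the linear algebra of an integrable structure does not change from point to point, there are coordinates in which the structure is constant. For symplectic forms this is the theorem of Darboux. Multi-Dirac structures are the counterpart of Dirac structures in classical field theory. \cite{VYL2011} showed that integrability gives them a Gerstenhaber algebra and a multi-Poisson bracket, and that the graph of a form is integrable if and only if the form is closed. It is natural to ask whether integrability still provides constant local models.

For graphs this is the \emph{Darboux problem} of multisymplectic geometry, whose study goes back at least to \cite{Martinet1970}; see also \cite{GMR2004}. Call an alternating $k$-form $\omega$ on $\R^m$ a \emph{Darboux type} if every closed differential form that is linearly isomorphic to $\omega$ at each point has constant coefficients in suitable charts. All forms of degree $1$, $2$, $m-1$ or $m$ are Darboux types. In the other degrees the problem has been treated one type at a time, and the answers usually involve involutivity conditions in addition to closedness. We mention \cite{Martin1988} and \cite{FG2013} for bundles of forms, and \cite{PV2003} and \cite{DPT2025} for three-forms in dimension six and forms of codegree two. Surveys are given by \cite{GLRR2024} and \cite{Ryvkin2025}. Recently \cite{LIL2026} placed the problem in the framework of Spencer cohomology and constructed obstructions of arbitrarily high order. To our knowledge, the answer for a generic type in high dimension was not known for $3 \le k \le m-3$, and the Darboux types had not been classified in any fixed degree $k \ge 3$.

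Our main result (Theorem~\ref{thm:main}) is that the Darboux theorem holds generically in all but four degrees:
\begin{quote}
\emph{For $m \ge 35$, almost every $k$-form on $\R^m$ is a Darboux type if and only if $k \notin \{3,\, m-4,\, m-3,\, m-2\}$.}
\end{quote}
Thus for $4 \le k \le m-5$ closedness alone is almost always enough. The familiar counterexamples, such as three-forms in dimensions five to seven and the Cartan three-forms of simple Lie groups, lie in the exceptional degrees. We also prove a generic Darboux theorem for multi-Dirac structures whose leaves have positive codimension (Theorem~\ref{thm:multidirac}).

In three of the four exceptional degrees we solve the problem for every type and in every dimension. A nondegenerate three-form is a Darboux type if and only if it is isomorphic to one of
\begin{equation} \label{list}
	\dd x \wedge \dd y \wedge \dd z, \qquad
	\dd t \wedge \sum_{i=1}^{l} \dd p_i \wedge \dd q^i \ \ (l \ge 3), \qquad
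	\sum_{1 \le i < j \le r} \dd p_{ij} \wedge \dd q^i \wedge \dd q^j \ \ (r \ge 4)
\end{equation}
(Theorem~\ref{thm:three}). That these are Darboux types is essentially known, see \cite{Martin1988} and \cite{Ryvkin2025}; what is new is that there are no others. For $k \ge \max(3, m-3)$, only the decomposable forms are Darboux types (Theorem~\ref{thm:codegree}). The new case here is codegree three.

We use the classical intrinsic torsion of a $G$-structure (see \cite{Sternberg1964}). This tensor, and the subspaces invariant under the stabilizer of $\omega$, are also basic to the approach of \cite{LIL2026}. That closedness of a form can force the whole intrinsic torsion to vanish is known from special holonomy, for instance from \cite{Swann1991}. We show that it does so generically by a dimension count of the kind used for generic stabilizers since \cite{AVE1967}. The classification theorems rest on two explicit families of closed forms of prescribed type.

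\paragraph{Conventions.}

Manifolds and maps are of class $C^\infty$. We fix a real vector space $V$ and a manifold $Z$, both of dimension $m$. A basis of $V$ is written $e_i$, its dual basis $e^i$, and $e^I$ is the monomial with index set $I$. The \term{codegree} of a $k$-form is $m-k$. A form $\omega$ is \term{nondegenerate} if $\ii_v \omega = 0$ implies $v = 0$. The \term{support} of an element of $\La^j E$ is the smallest subspace $E_0 \subset E$ such that the element lies in $\La^j E_0$. A property holds for \term{almost every} element of a vector space if it holds outside a proper real algebraic subset.

\section{Linear Types and Torsion}

In this section, we formulate the Darboux problem in terms of coframes. We then construct the closed forms that will serve to rule out Darboux types.

\paragraph{Multi-Dirac Structures of Constant Type.}

A multi-Dirac structure of degree $n$ is a maximally isotropic sequence of subbundles $D_r \subset \La^r TZ \oplus \La^{n+1-r} T^\ast Z$, $1 \le r \le n$. It is integrable if its sections are closed under the multi-Courant bracket. We put $k = n+1$, and we need only the following facts. By \citet[Corollary~3.9 and Lemma~4.3]{Zambon2012}, the multi-Dirac structures on the vector space $V$ are the structures $D(S, \omega)$ given by
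\begin{equation} \label{model}
	D_r = \big\{ (\Gamma, \ii_\Gamma \omega + \zeta) \;\big|\; \Gamma \in S \wedge \La^{r-1} V, \ \zeta \in \La^{k-r} S^\circ \big\},
\end{equation}
where $\omega \in \La^k V^\ast$, and the subspace $S$, with annihilator $S^\circ$, equals $V$ or has codimension at least $n$. If an integrable structure on $Z$ is described in this way by a subbundle $\mathcal{S} \subset TZ$ and a $k$-form $\Omega$, then $\dd \Omega$ vanishes whenever three of its arguments lie in $\mathcal{S}$ \citep[Theorem~3.12]{Zambon2012}. For $\mathcal{S} = TZ$ the structure is the graph of $\Omega$, and integrability is equivalent to $\dd \Omega = 0$ \citep{VYL2011}.

\begin{definition}
A multi-Dirac structure on $Z$ has \textbf{type} $D(S, \omega)$ if it is linearly isomorphic to $D(S,\omega)$ at each point. It is \textbf{flat} if each point has a chart in which the structure is constant. We call $D(S, \omega)$ a \textbf{Darboux type} if all integrable structures of this type are flat. When $S = V$ we apply these terms to the forms themselves, so that $\omega$ is a Darboux type if all closed forms of type $\omega$ are flat.
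\end{definition}

\begin{lemma} \label{lem:kernel}
A form $\omega$ is a Darboux type if and only if the nondegenerate form $\bar\omega$ that it induces on $V / \ker \omega$ is one.
\end{lemma}

\begin{proof}
The kernel of a closed form $\Omega$ of type $\omega$ is an involutive subbundle. Locally, therefore, such forms are exactly the pullbacks under submersions of closed forms $\bar\Omega$ of type $\bar\omega$. If $\bar\Omega$ is flat, so is $\Omega$. Conversely, in a flat chart for $\Omega$ the kernel is constant, and a complementary affine subspace gives a flat chart for $\bar\Omega$.
\end{proof}

\paragraph{The Torsion of a Coframe.}

Let $\Tor := \La^2 V^\ast \otimes V$. Elements $T = \sum T^i \otimes e_i$ of $\Tor$ and $X = \sum X^i \otimes e_i$ of $\mathfrak{gl}(V) = V^\ast \otimes V$ act on $\La^\bullet V^\ast$ as the graded derivations
\[
	T \cdot \alpha := \sum_i T^i \wedge \ii_{e_i} \alpha, \qquad
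	X \cdot \alpha := \sum_i X^i \wedge \ii_{e_i} \alpha .
\]
A \term{coframe} is a $V$-valued one-form $\theta$ that is an isomorphism at each point. Its \term{torsion} is the $\Tor$-valued function defined by $\dd \theta^i = \theta^\ast T^i$. By the Leibniz rule,
\begin{equation} \label{dtheta}
	\dd (\theta^\ast \omega) = \theta^\ast (T \cdot \omega).
\end{equation}
Since a type is a homogeneous space of $GL(V)$, every structure of type $D(S, \omega)$ is locally given by $\mathcal{S} = \theta^{-1} S$ and $\Omega = \theta^\ast \omega$ for some coframe $\theta$.

Let $G \subset GL(V)$ be the stabilizer of $\omega$, and let $\g$ be its Lie algebra. We say that $T \in \Tor$ is \term{realizable} if it is the torsion, at some point, of a coframe $\theta$ for which $\theta^\ast \omega$ is closed.

\begin{lemma} \label{lem:flat}
Let $\omega$ be a Darboux type, and let $T$ be a linear combination of realizable tensors. Then there is a linear map $V \to \g$, $u \mapsto A_u$, such that
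\begin{equation} \label{deltaA}
	T(u, u') = A_u u' - A_{u'} u .
\end{equation}
In particular:
\begin{enumerate}
	\item[(a)] $T(U, U) \subset U$ for every $\g$-invariant subspace $U \subset V$;
	\item[(b)] $T \cdot \alpha = 0$ for every $\g$-invariant form $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is realized by a coframe $\theta$. There is a $V$-valued chart $x$ with $\theta^\ast \omega = (\dd x)^\ast \omega$, so that $\theta = g \, \dd x$ for a $G$-valued function $g$. Then $\dd \theta = (\dd g \, g^{-1}) \wedge \theta$, which is \eqref{deltaA}. Statement (a) is immediate, and (b) follows from $T \cdot \alpha = \sum_i e^i \wedge (A_{e_i} \cdot \alpha)$.
\end{proof}

\paragraph{Two Families of Closed Forms.}

A realizable tensor satisfies $T \cdot \omega = 0$. The next lemma realizes two kinds of solutions of this equation. The second kind exists for every three-form, simply because two-forms commute.

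\begin{lemma} \label{lem:families}
The following tensors are realizable:
\begin{enumerate}
	\item[(i)] $\beta \otimes v$, whenever $v \in V$ and $\beta \in \La^2 V^\ast$ satisfy $\beta \wedge \ii_v \omega = 0$;
	\item[(ii)] $T_{v \wedge w} := \ii_w \omega \otimes v - \ii_v \omega \otimes w$ for all $v, w \in V$, when $k = 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work near the origin of $V$ and identify $e^i$ with $\dd x^i$. For a constant two-form $\beta$, let $\hat\beta$ be a primitive vanishing at the origin. For (i), take $\theta = \dd x + \hat\beta \otimes v$. The form $\theta^\ast \omega = \omega + \hat\beta \wedge \ii_v \omega$ is closed, and the torsion at the origin is $\beta \otimes v$.

For (ii), we may assume that $v = e_1$ and $w = e_2$. Write
\[
	\omega = e^1 \wedge e^2 \wedge \tau + e^1 \wedge \alpha + e^2 \wedge \beta + \gamma,
\]
where $\tau, \alpha, \beta, \gamma$ involve only $e^3, \ldots, e^m$. Let $t$ be the linear function with $\dd t = \tau$, let $f = (1-t)^{-1}$, and put
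\[
	\theta^1 = f (\dd x^1 + \hat\beta), \qquad \theta^2 = f (\dd x^2 - \hat\alpha), \qquad \theta^i = \dd x^i \quad (i \ge 3).
\]
As $\dd f = f^2 \tau$, we find
\[
	\dd \theta^1 = f (\tau \wedge \theta^1 + \beta) = f \, \theta^\ast (\ii_w \omega), \qquad
	\dd \theta^2 = f (\tau \wedge \theta^2 - \alpha) = - f \, \theta^\ast (\ii_v \omega).
\]
The torsion is therefore $f \, T_{v \wedge w}$, with $f(0) = 1$. Finally, $T_{v \wedge w} \cdot \omega = \ii_w \omega \wedge \ii_v \omega - \ii_v \omega \wedge \ii_w \omega = 0$, so $\theta^\ast \omega$ is closed by \eqref{dtheta}.
\end{proof}

We will also use some standard consequences of irreducibility.

\begin{lemma} \label{lem:irred}
Suppose that $\omega \ne 0$ and that $\g$ acts irreducibly on $V$.
\begin{enumerate}
	\item[(a)] An endomorphism $Y$ that commutes with $\g$ and has nonzero trace acts invertibly, as a derivation, on $\La^j V$ and $\La^j V^\ast$ for $1 \le j \le m$.
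	\item[(b)] The elements of $\g$ are traceless.
	\item[(c)] Every nonzero invariant three-form pairs nontrivially with some invariant trivector, and vice versa.
\end{enumerate}
\end{lemma}

\begin{proof}
By Schur's lemma $Y$ has an irreducible minimal polynomial, so all its eigenvalues have real part $\tr Y / m$. Its eigenvalues on $\La^j$ then have real part $j \tr Y / m$, which gives (a). A linear Lie algebra that acts irreducibly is reductive, and its tensor representations are completely reducible \citep[Chapter~I, \S 6]{Bourbaki}. This gives (c). Central elements of $\g$ annihilate $\omega$, so they are traceless by (a), and (b) follows.
\end{proof}

\section{The Darboux Theorem for Generic Types}

In this section, we show that for generic types integrability forces the torsion to vanish. We assume that $k \ge 4$. Let $F \subset \La^{k+1} V^\ast$ be the space of forms that vanish whenever three arguments lie in $S$, so that $F = 0$ if $S = V$.

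\begin{definition}
The pair $(S, \omega)$ is \textbf{rigid} if the only $T \in \Tor$ with $T \cdot \omega \in F$ is $T = 0$. The form $\omega$ is rigid if $(V, \omega)$ is.
\end{definition}

A rigid pair defines a Darboux type. Indeed, let an integrable structure be given by $\theta^{-1} S$ and $\theta^\ast \omega$. By \eqref{dtheta} its torsion satisfies $T \cdot \omega \in F$, and hence vanishes. Thus $\theta = \dd x$ locally, and $x$ is a flat chart.

\paragraph{A Dimension Count.}

We prove rigidity by letting $\omega$ vary while $T$ is held fixed.

\begin{lemma} \label{lem:count}
Let $E \times E' \to E''$, $(T, \omega) \mapsto T \cdot \omega$, be a bilinear map of finite-dimensional real vector spaces. Suppose that $E_\C \setminus \{0\}$ is covered by finitely many constructible cones $\mathcal{C}$ such that each $T \in \mathcal{C}$ has rank at least $\dim \mathcal{C}$ as a map $E'_\C \to E''_\C$. Then $T \mapsto T \cdot \omega$ is injective for almost every $\omega \in E'$.
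\end{lemma}

\begin{proof}
The pairs $([T], \omega) \in \mathbb{P}(\mathcal{C}) \times E'_\C$ with $T \cdot \omega = 0$ form a constructible set of dimension at most $(\dim \mathcal{C} - 1) + (\dim E' - \dim \mathcal{C}) < \dim E'$. The projections of these sets cannot cover $E'_\C$. Some maximal minor of $T \mapsto T \cdot \omega$, of size $\dim E$, is therefore a nonzero real polynomial in $\omega$.
\end{proof}

In Lemmas~\ref{lem:minrank}, \ref{lem:rank} and~\ref{lem:dim}, all vector spaces are complexified.

\begin{lemma} \label{lem:minrank}
Let $d = \dim S \ge 3$. Every nonzero $T \in \Tor$ has rank at least $\binom{d-3}{k-1}$ as a map $\La^k V^\ast \to \La^{k+1} V^\ast / F$.
\end{lemma}

\begin{proof}
Choose a basis whose first $d$ vectors span $S$. Then $F$ is spanned by the monomials with at most two indices in $[d] := \{1, \ldots, d\}$. The rank is invariant under scaling and under the diagonal torus, and it does not increase in a limit. We may therefore replace $T$ by a nonzero weight vector. There are two kinds.

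Suppose first that $T = (e^p \wedge e^q) \otimes e_i$ with $p, q, i$ distinct. For each $(k-1)$-subset $I$ of $[d] \setminus \{p, q, i\}$, the image of $T$ contains the monomial $e^p \wedge e^q \wedge e^I$, which is not in $F$.

Otherwise $T = \sum_{i \ne q} t_i \, (e^q \wedge e^i) \otimes e_i$, and $T \cdot e^J = \big( \sum_{i \in J} t_i \big) \, e^q \wedge e^J$ for $q \notin J$. Choose distinct indices $i, j \ne q$, with $t_i \ne t_j$ if possible. For each $(k-1)$-subset $I$ of $[d] \setminus \{i, j, q\}$, the coefficient is nonzero for $J = I \cup \{i\}$ or for $J = I \cup \{j\}$. We again obtain $\binom{d-3}{k-1}$ distinct monomials outside $F$.
\end{proof}

As $\dim \Tor = m \binom{m}{2}$, Lemma~\ref{lem:count} with a single cone now gives the following result.

\begin{theorem} \label{thm:multidirac}
Let $n \ge 3$, and let $S$ be as in \eqref{model}, of dimension $d \ge 3$. If $\binom{d-3}{n} \ge m \binom{m}{2}$, then for almost every $\omega \in \La^{n+1} V^\ast$ all integrable multi-Dirac structures of type $D(S, \omega)$ are flat.
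\end{theorem}

For fixed $n \ge 4$ and fixed codimension of $S$, the inequality holds for all large $m$.

\paragraph{A Finer Count for Graphs.}

Let now $S = V$ and $4 \le k \le m-5$. The previous bound never reaches the boundary degrees $k = 4$ and $k = m-5$. To treat them, we show that tensors of low rank form small families. Put
\[
	\kappa := \min(k, m-1-k), \qquad s := \Big\lfloor \frac{m-2}{3} \Big\rfloor, \qquad
	\rho_j := \sum_{t=1}^{j} \binom{m-1-2t}{\kappa - 1}.
\]
Given $T \in \Tor$ and a subspace $U \subset V^\ast$, let $T_U : V^\ast \to \La^2 (V^\ast / U)$ be the map sending $\eta$ to the class of $T \cdot \eta$. The \term{index} of $T$ is the largest $j \le s$ for which there is a $j$-dimensional subspace $U$ such that $T_U$ is injective on $U$.

\begin{lemma} \label{lem:rank}
A tensor $T$ of index $j \ge 1$ has rank at least $\rho_j$ on $\La^k V^\ast$.
\end{lemma}

\begin{proof}
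Take $U$ as in the definition, and write $V^\ast = U \oplus H$, with $U$ spanned by $e^1, \ldots, e^j$ and $H$ by the other basis covectors. Grade $\La^\bullet V^\ast$ by the number of factors in $U$. The lowest component of $T$ has degree $-1$; it vanishes on $H$ and maps $U$ isomorphically onto a subspace $B \subset \La^2 H$. This component is a limit of rescaled conjugates of $T$, so its rank is at most that of $T$. Its rank depends only on $B$, is lower semicontinuous in $B$, and is invariant under the diagonal torus of $GL(H)$. Passing to a fixed point in the closure of the torus orbit of $B$, we may assume that
\[
	T = \sum_{t=1}^{j} e^{P_t} \otimes e_t ,
\]
where $P_1, \ldots, P_j$ are distinct two-element subsets of $\{j+1, \ldots, m\}$. This derivation vanishes on $\La^{m-1} V^\ast$. Its restrictions to $\La^k V^\ast$ and $\La^{m-1-k} V^\ast$ are therefore transposes up to sign under the wedge pairing, and it suffices to bound its rank on $\La^\kappa V^\ast$.

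For each $t$, let $K_t$ consist of $1, \ldots, t$, the two elements of $P_t$, and one element of $P_{t'} \setminus P_t$ for each $t' < t$. Then $|K_t| \le 2t+1$. For a $(\kappa-1)$-set $I$ disjoint from $K_t$ we have
\begin{equation} \label{leading}
	T \cdot (e^t \wedge e^I) = e^{P_t} \wedge e^I - e^t \wedge (T \cdot e^I).
\end{equation}
Order the monomials by their least index, breaking ties arbitrarily. The greatest monomial in \eqref{leading} is then $e^{P_t \cup I}$, as all its indices exceed $t$. The set $P_t \cup I$ determines $t$, because it contains no $P_{t'}$ with $t' < t$, and so it also determines $I$. The forms \eqref{leading} are thus linearly independent, and there are at least $\rho_j$ of them.
\end{proof}

\begin{lemma} \label{lem:dim}
For $j < s$, the tensors of index $j$ lie in a constructible cone of dimension at most $m + j m^2 + j \binom{m}{2}$. Those of index $0$ act on covectors by $\eta \mapsto \eta \wedge \xi$ for some $\xi \in V^\ast$.
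\end{lemma}

\begin{proof}
Let $T$ have index $j$, take $U$ as in the definition, and let $B = T_U(U)$. We write $\bar\eta$ for the class of $\eta$ in $V^\ast / U$. Let $Y \subset V^\ast / U$ consist of zero and of the covectors dividing some nonzero element of $B$. The divisors of a nonzero two-form span a space of dimension at most two. Hence $Y$ is a closed cone of dimension at most $j+1$, and its codimension is at least $m - 2j - 1 \ge 2$.

Let $\bar\eta \notin Y$ and $U' = U + \C \eta$. By maximality of $j$, the map $T_{U'}$ is not injective on $U'$. So $\bar\eta \wedge T_U(c \eta + u) = 0$ for some nonzero pair $(c, u) \in \C \times U$, and $c \ne 0$ since $\bar\eta \notin Y$. It follows that there is a unique $b(\eta) \in B$ with
\[
	\bar\eta \wedge \big( T_U(\eta) - b(\eta) \big) = 0 .
\]
The function $b$ is holomorphic and homogeneous of degree one outside a subvariety of codimension at least two. By Hartogs' theorem it extends to $V^\ast$, and so it is linear. The linear map $R = T_U - b$ satisfies $\bar\eta \wedge R(\eta) = 0$ for all $\eta$. Replacing $\eta$ by $\eta + u$ shows that $R$ vanishes on $U$. By exactness of the Koszul complex of $V^\ast/U$, there is then a covector $\xi$ such that $R(\eta) = \bar\eta \wedge \bar\xi$ for all $\eta$. For $j = 0$ this is the last assertion.

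In general, we have shown that $\eta \mapsto T \cdot \eta - \eta \wedge \xi$ takes values in the preimage of $B$ in $\La^2 V^\ast$, whose dimension is $j + \binom{m}{2} - \binom{m-j}{2} \le jm$. Such a linear map depends on at most $j m^2$ parameters, and $\xi$ depends on $m$. The pair $(U, B)$ depends on at most $j(m-j) + j \binom{m-j}{2} \le j \binom{m}{2}$ parameters.
\end{proof}

These two estimates combine to give the generic Darboux theorem for forms.

\begin{theorem} \label{thm:generic}
Suppose that $m \ge 35$ and $4 \le k \le m-5$, or that $m \ge 19$ and $5 \le k \le m-6$. Then almost every $\omega \in \La^k V^\ast$ is rigid, and hence is a Darboux type.
\end{theorem}

\begin{proof}
We first check that
\begin{equation} \label{numerical}
	\rho_s \ge m \binom{m}{2} .
\end{equation}
For $a \ge 1$ and $b \ge 3$, the ratio of $\binom{m-a}{b}$ to $m \binom{m}{2}$ increases with $m \ge a+b$, so we need only consider the smallest dimension in each case. For $\kappa = 4$ and $m = 35$, the first nine terms of $\rho_s$ give
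\[
	4960 + 4060 + 3276 + 2600 + 2024 + 1540 + 1140 + 816 + 560 = 20976 \ge 20825 .
\]
For $\kappa = 5$ and $m = 19$, the first three give $1820 + 1001 + 495 \ge 3249$. For $\kappa \ge 6$ the first term is at least $\binom{m-3}{5}$, which equals $4368 \ge 3249$ when $m = 19$.

We now apply Lemma~\ref{lem:count}, with one cone for each value of the index. Tensors of index $s$ have rank at least $\dim \Tor$, by Lemma~\ref{lem:rank} and \eqref{numerical}. Let $1 \le j < s$. The terms of $\rho_s$ are nonincreasing, so
\[
	\rho_j \ge \frac{j}{s} \, \rho_s \ge \frac{3 j m^2 (m-1)}{2(m-2)} \ge \frac{j m (3m+1)}{2} \ge m + j m^2 + j \binom{m}{2} .
\]
For this index we take the tensors of rank at least $\rho_j$ in the cone of Lemma~\ref{lem:dim}. Finally, the nonzero tensors of index $0$ lie in a cone of dimension $m$. They act on $\La^k V^\ast$ by $\alpha \mapsto -k \, \xi \wedge \alpha$, with rank $\binom{m-1}{k} \ge m$.
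\end{proof}

Rigidity also controls the global geometry and the observables. Recall that the multi-Poisson bracket of the graph of $\Omega$ is defined on \emph{admissible} forms, and that an $(n-1)$-form $\Sigma$ is admissible if $\dd \Sigma = \ii_\Gamma \Omega$ for some vector field $\Gamma$.

\begin{corollary}
Let $\Omega$ be a closed form of rigid type on a connected manifold $Z$. The vector fields of admissible $(n-1)$-forms are locally constant in flat charts. If $Z$ is compact, then $(Z, \Omega)$ is finitely covered by a torus with a constant form.
\end{corollary}

\begin{proof}
For $X \in \g$ and $\xi \in V^\ast$, the tensor $\sum (\xi \wedge X^i) \otimes e_i$ annihilates $\omega$, and so vanishes. Hence $\g = 0$, and the algebraic group $G$ is finite. The vector field of an admissible form preserves $\Omega$, so in a flat chart its Jacobian matrix lies in $\g = 0$. The isomorphisms $T_z Z \to V$ carrying $\Omega_z$ to $\omega$ form a finite cover of $Z$, whose tautological coframe is closed. If $Z$ is compact, the dual vector fields are complete and commute, and they identify each component with a quotient of $V$ by a lattice.
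\end{proof}

\section{Forms of Small Codegree}

In this section, we classify the Darboux types of codegree at most three, and we show that Theorem~\ref{thm:generic} fails in codegree four. Fix a volume form $\mu$ on $V$, and write $\omega = \ii_\Lambda \mu$ with $\Lambda \in \La^c V$ and $c = m-k$. The algebra $\g$ consists of the $X$ with $X \Lambda = (\tr X) \Lambda$, and $\omega$ is nondegenerate if and only if no nonzero vector divides $\Lambda$. The form $\beta \wedge \ii_v \omega$ corresponds, up to sign, to the multivector $\ii_\beta (v \wedge \Lambda)$. By Lemma~\ref{lem:families}(i), therefore,
\begin{equation} \label{dual}
	\beta \otimes v \ \text{ is realizable if } \ \ii_v \beta = 0 \ \text{ and } \ v \wedge \ii_\beta \Lambda = 0 .
\end{equation}

\begin{theorem} \label{thm:codegree}
Let $k \ge 3$ and $k \ge m-3$. A form $\omega \in \La^k V^\ast$ is a Darboux type if and only if it is decomposable.
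\end{theorem}

\begin{proof}
Nonzero decomposable forms are pullbacks of volume forms, and so they are Darboux types. Passing to $V / \ker \omega$ does not increase the codegree, and there are no nondegenerate forms of codegree one. By Lemma~\ref{lem:kernel}, it remains to derive a contradiction when $\omega$ is a nondegenerate Darboux type and $c \in \{2, 3\}$.

The support $V_0$ of $\Lambda$ is $\g$-invariant. Since $\Lambda$ is not decomposable, $\dim V_0 \ge 4$, and the map $\La^2 V_0^\ast \to \La^{c-2} V_0$, $\beta \mapsto \ii_\beta \Lambda$, has a nonzero kernel. If there is a vector $v \notin V_0$, extend a nonzero element of this kernel to a form $\beta$ on $V$ with $\ii_v \beta = 0$. Then $\beta \otimes v$ is realizable and violates Lemma~\ref{lem:flat}(a). Hence $V_0 = V$.

\emph{Codegree two.} Here $m = 2l \ge 6$, and $\Lambda$ is the inverse of a symplectic form $\sigma = \sum \dd p_i \wedge \dd q^i$. Applying $X \in \g$ to $\Lambda^l$ gives $\tr X = l \tr X$, so $X$ is traceless and $\sigma$ is invariant. Take $v = \partial / \partial p_3$ and $\beta = \dd q^1 \wedge \dd q^2$. The tensor $\beta \otimes v$ is realizable by \eqref{dual}, but $\beta \wedge \ii_v \sigma \ne 0$, contrary to Lemma~\ref{lem:flat}(b).

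\emph{Codegree three.} For $\beta = \xi \wedge \eta$, the vector $\ii_\beta \Lambda$ is annihilated by $\xi$ and $\eta$. Thus $\beta \otimes \ii_\beta \Lambda$ is realizable for every decomposable $\beta$. Let $U$ be an invariant subspace with $\dim U \ge 2$. By Lemma~\ref{lem:flat}(a), we have $\ii_\beta \Lambda \in U$ for all decomposable $\beta$ with $\beta|_U \ne 0$. These $\beta$ span $\La^2 V^\ast$, so $U \supset V_0 = V$.

Suppose that there is an invariant line $\ell = \R e$. By what we have just shown, $V / \ell$ is irreducible and $\ell$ has no invariant complement. The algebraic group $G$ is therefore not reductive. The Lie algebra of its unipotent radical acts by zero on $\ell$ and on $V / \ell$, so $\g$ contains a nonzero element $\xi \otimes e$ with $\xi \in (V/\ell)^\ast$. This means that $\xi \wedge \ii_e \omega = 0$. The covectors on $V/\ell$ with this property form an invariant subspace, so all of them have it. This is impossible, since $\ii_e \omega$ is a nonzero form of degree $m-4$ on a space of dimension $m-1$.

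Hence $V$ is irreducible. By Lemma~\ref{lem:irred}, $\Lambda$ is invariant and there is an invariant three-form $\varphi$ with $\langle \varphi, \Lambda \rangle \ne 0$. Define an endomorphism $M$ of $\La^2 V^\ast$ by $M \beta = \ii_v \varphi$, where $v = \ii_\beta \Lambda$. It commutes with $\g$, and its trace is a nonzero multiple of $\langle \varphi, \Lambda \rangle$. Lemma~\ref{lem:flat}(b) gives $\beta \wedge M \beta = 0$ for all decomposable $\beta$. By Lemma~\ref{lem:tangent}, $M$ is the derivation induced by a unique $Y \in \mathfrak{gl}(V)$. Uniqueness implies that $Y$ commutes with $\g$, and $(m-1) \tr Y = \tr M \ne 0$. So $M$ is invertible, by Lemma~\ref{lem:irred}(a). But $M$ factors through $V$, and $m < \binom{m}{2}$.
\end{proof}

\paragraph{Codegree Four.}

Here the condition \eqref{dual} is a square linear system for $\beta$, and we solve it by making a signature change. For a vector space $H$ and $\Pi \in \La^4 H$, let $Q_\Pi$ be the quadratic form $\beta \mapsto \langle \beta \wedge \beta, \Pi \rangle$ on $\La^2 H^\ast$. Its radical consists of the $\beta$ with $\ii_\beta \Pi = 0$.

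\begin{proposition} \label{prop:four}
For $m \ge 14$, there is a nonempty open subset of $\La^{m-4} V^\ast$ that contains no Darboux type.
\end{proposition}

\begin{proof}
Write $V = H \oplus \R e_0$. By Lemma~\ref{lem:signature}, there is a $\Pi_0 \in \La^4 H$ such that $Q_{\Pi_0}$ is nondegenerate with nonzero signature. Pass from a generic point near $\Pi_0$ to a generic point near $-\Pi_0$ by changing one coefficient at a time. The finitely many quadratic forms so obtained are nondegenerate, and the signature must change at some step. We thus find $\Pi \in \La^4 H$, $w \in H$ and $\Xi \in \La^3 H$ such that $Q_\Pi$ and $Q_{\Pi + w \wedge \Xi}$ are nondegenerate with different signatures.

Let $v_t = e_0 - t w$. The projection of $\Lambda_0 = \Pi + e_0 \wedge \Xi$ to $V / \R v_t \cong H$ is $\Pi + t \, w \wedge \Xi$. For every $\Lambda$ near $\Lambda_0$, the quadratic form of the projection of $\Lambda$ has different signatures at $t = 0$ and $t = 1$, and so it is degenerate for some $t$. If $\beta$ is a nonzero element of the radical, then $\beta \otimes v_t$ is realizable by \eqref{dual}. By Lemma~\ref{lem:flat}, the form $\ii_\Lambda \mu$ is not a Darboux type if $\g = 0$.

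It remains to see that $\g = 0$ for almost every form of degree $k = m-4$. The proof of Lemma~\ref{lem:minrank} applies to $\mathfrak{gl}(V)_\C$, whose weight vectors are the $e^p \otimes e_i$ and the diagonal matrices, with two excluded indices in place of three. It shows that a nonzero element has rank at least $\binom{m-2}{k-1} = \binom{m-2}{3} \ge m^2$ on $\La^k V_\C^\ast$. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{Forms of Degree Three}

In this section, we classify the Darboux types of degree three and then complete the proof of the main result. The tensors of Lemma~\ref{lem:families}(ii) depend linearly on $v \wedge w$, and so they define $T_a \in \Tor$ for each $a \in \La^2 V$. In components, $(T_a)^i_{pq} = a^{il} \omega_{lpq}$, with summation over repeated indices. If $\omega$ is a Darboux type, then Lemma~\ref{lem:flat} applies to every $T_a$.

\begin{lemma} \label{lem:reducible}
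If $m \ge 4$ and $\omega \in \La^3 V^\ast$ is a nonzero Darboux type, then $\g$ acts reducibly on $V$.
\end{lemma}

\begin{proof}
Suppose not, and choose an invariant trivector $\Lambda$ with $\langle \omega, \Lambda \rangle \ne 0$. The endomorphism $C^j_l = \omega_{lpq} \Lambda^{jpq}$ commutes with $\g$ and has nonzero trace. Since $\binom{m}{2} > m$, there is a nonzero bivector $a$ with $a^{pl} \omega_{lpq} = 0$. The tensor $T = T_a$ then satisfies $T^p_{pq} = 0$.

Write $T^i_{pq} = (A_p)^i_q - (A_q)^i_p$ with $A_p \in \g$, as in \eqref{deltaA}. Invariance of $\Lambda$ gives
\[
	(A_p)^p_q \, \Lambda^{qij} + (A_p)^i_q \, \Lambda^{pqj} + (A_p)^j_q \, \Lambda^{piq} = 0 .
\]
The first term vanishes, because $(A_p)^p_q = T^p_{pq} + \tr A_q = 0$. The other two yield
\[
	0 = T^i_{pq} \Lambda^{pqj} - T^j_{pq} \Lambda^{pqi} = C^j_l \, a^{il} + C^i_l \, a^{lj} .
\]
So $C$ annihilates $a$, contrary to Lemma~\ref{lem:irred}(a).
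\end{proof}

\begin{lemma} \label{lem:two}
Let $\omega \in \La^3 V^\ast$ be a nondegenerate Darboux type, with $m \ge 4$. Then $\omega$ is isomorphic to the second form in \eqref{list} for some $l \ge 2$, or to the third for some $r \ge 3$.
\end{lemma}

\begin{proof}
Let $W$ be a maximal proper invariant subspace. It is nonzero by Lemma~\ref{lem:reducible}, and $Q = V/W$ is irreducible.

Suppose first that $\xi = \omega(u, u', \cdot)$ is nonzero for some $u, u' \in W$. The vectors $T_{v \wedge w}(u, u') = \xi(w) v - \xi(v) w$ fill $\ker \xi$, and they lie in $W$ by Lemma~\ref{lem:flat}(a). Hence $W = \ker \xi$. As this holds for every such pair $u, u'$, the form $\omega$ vanishes on $W$. Thus $\omega = \xi \wedge \sigma$ for a two-form $\sigma$, which is nondegenerate on $W$ because $\omega$ is nondegenerate. This is the first alternative.

Suppose now that $\omega(W, W, \cdot) = 0$. The equivariant injection $p \mapsto \ii_p \omega$ identifies $W$ with an invariant subspace of $\La^2 Q^\ast$. We claim that $W = \La^2 Q^\ast$. Let $p \in W$, and apply \eqref{deltaA} to $T_{v \wedge w}(p, u)$. Since $A_u p \in W$, we see that $A_p \in \g$ induces the endomorphism $\ii_v p \otimes w - \ii_w p \otimes v$ of $Q$. This endomorphism preserves $W$, that is,
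\begin{equation} \label{inner}
	\ii_v p \wedge \ii_w p' + \ii_v p' \wedge \ii_w p \in W
	\qquad \text{for all $p, p' \in W$ and $v, w \in Q$.}
\end{equation}
Taking $p' = p$ gives $\La^2 (\supp p) \subset W$.

Among all pairs $(\xi, E)$ with $0 \ne \xi \in E \subset Q^\ast$ and $\xi \wedge E \subset W$, choose one for which the subspace $E$ has the largest dimension. This dimension is at least two. Suppose that $E \ne Q^\ast$. The supports of the elements of $W$ span a nonzero invariant subspace, and hence all of $Q^\ast$. So there is a $p' \in W$ with $\supp p' \not\subset E$, and a vector $w$ annihilated by $E$ such that $\zeta = \ii_w p' \ne 0$. Apply \eqref{inner} to $p = \xi \wedge \eta$ with $\eta \in E$. As $\ii_w p = 0$, and the covectors $\ii_v p$ span $E$ when $v$ and $\eta$ vary, we obtain $\zeta \wedge E \subset W$. We also have $\zeta \wedge \supp p' \subset W$. The pair $(\zeta, E + \supp p')$ contradicts maximality.

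The invariant subspace $\{ \xi \in Q^\ast \mid \xi \wedge Q^\ast \subset W \}$ is therefore nonzero. It must be all of $Q^\ast$, which proves the claim. After choosing a complement to $W$, we have
\[
	\omega = \sum_{i<j} \dd p_{ij} \wedge \dd q^i \wedge \dd q^j + \gamma, \qquad \gamma \in \La^3 Q^\ast ,
\]
and $\gamma$ is removed by adding linear functions of the $q^i$ to the $p_{ij}$.
\end{proof}

\begin{theorem} \label{thm:three}
A nonzero three-form $\omega$ is a Darboux type if and only if the form that it induces on $V / \ker \omega$ is isomorphic to one of the forms \eqref{list}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kernel} we may assume that $\omega$ is nondegenerate. For $m = 3$ it is a volume form. For $m \ge 4$, necessity follows from Lemma~\ref{lem:two}, since the cases $l = 2$ and $r = 3$ have dimension $5$ and $6$ and are excluded by Theorem~\ref{thm:codegree}. We include a proof of sufficiency for completeness. Let $\Omega = \theta^\ast \omega$ be closed.

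For the second form in \eqref{list}, we have $\Omega = \theta^0 \wedge \Sigma$, with $\Sigma$ of rank $2l \ge 6$ on $\ker \theta^0$. Closedness gives $\dd \theta^0 \wedge \Sigma = 0$ on $\ker \theta^0$. In rank at least six, multiplication by $\Sigma$ is injective on two-forms, so $\ker \theta^0$ is involutive. Locally, then, $\Omega = \dd t \wedge \Sigma'$, where $\Sigma'$ is symplectic on the level sets of $t$. The classical Darboux theorem with parameter $t$ gives a flat chart.

For the third form, let $W = \La^2 Q^\ast$ be as above, with $\dim Q = r \ge 4$. Let $N : \La^2 W \to Q$ be the map induced by the torsion at a point. Evaluating $T \cdot \omega = 0$ on three elements of $W$ gives
\begin{equation} \label{cyclic}
	\ii_{N(p, p')} p'' + \ii_{N(p', p'')} p + \ii_{N(p'', p)} p' = 0 .
\end{equation}
Let $y = N(\xi \wedge \eta, \xi \wedge \zeta)$. By \eqref{cyclic}, every $\ii_y p''$ lies in the span of $\xi, \eta, \zeta$. If $y \ne 0$, these covectors fill the annihilator of $y$, which has dimension $r - 1 \ge 3$ and so equals that span. In every case, then, $\xi$, $\eta$ and $\zeta$ vanish on $y$. For fixed $\xi \ne 0$, the trilinear form $\phi(\eta, \zeta, \chi) = \chi \big( N(\xi \wedge \eta, \xi \wedge \zeta) \big)$ is therefore alternating. Applied to $\xi \wedge \eta$, $\xi \wedge \zeta$ and $\xi \wedge \chi$, equation \eqref{cyclic} reads $-3 \phi(\eta, \zeta, \chi) \, \xi = 0$. So $N$ vanishes on all pairs $(\xi \wedge \eta, \xi \wedge \zeta)$. These span the irreducible $GL(Q)$-module $\La^2 (\La^2 Q^\ast)$. Hence $N = 0$, and $\theta^{-1} W$ is involutive.

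The rest is the theorem of \cite{Martin1988}. Let the leaves of $\theta^{-1} W$ be the level sets of $q^1, \ldots, q^r$. As $\Omega$ vanishes when two arguments are tangent to the leaves, the homotopy formula along the leaves and the Poincar\'e lemma on the leaf space give a primitive of the form $\sum_{i<j} p_{ij} \, \dd q^i \wedge \dd q^j$. Since $\Omega$ is nondegenerate, the $m$ functions $q^i, p_{ij}$ form a chart.
\end{proof}

\paragraph{The Four Exceptional Degrees.}

The results of the last three sections now fit together.

\begin{theorem} \label{thm:main}
Let $m \ge 35$ and $1 \le k \le m$. If $k \notin \{3, m-4, m-3, m-2\}$, then almost every $\omega \in \La^k V^\ast$ is a Darboux type. In each of these four degrees, there is a nonempty open set of forms none of which is a Darboux type.
\end{theorem}

\begin{proof}
The degrees $1$, $2$, $m-1$ and $m$ are classical, and Theorem~\ref{thm:generic} covers $4 \le k \le m-5$. Degree $m-4$ is treated by Proposition~\ref{prop:four}, and degrees $m-3$ and $m-2$ by Theorem~\ref{thm:codegree}. In degree $3$, Theorem~\ref{thm:three} shows that the Darboux types form finitely many orbits, each of dimension at most $m^2 < \binom{m}{3}$.
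\end{proof}

\section{Outlook and Future Work}

We have determined the degrees in which the Darboux theorem holds generically when $m \ge 35$, and all Darboux types in degree three and in codegree at most three. The following questions remain open.

\begin{itemize}
	\item Finitely many pairs $(k, m)$ with $m < 35$ are undecided. Rigidity is a rank condition, so a single rigid example would settle a given pair. Some bound on $m$ is needed in Theorem~\ref{thm:main}, as the pair $(4, 9)$ shows. The injections $h : \R^8 \to \R^9$ form a manifold of dimension $72$, while $h^\ast \omega$ lies in a space of dimension $70$. There is thus an immersed curve $h_t$ along which $h_t^\ast \omega$ is constant. For $v$ outside the image of $h_0$, the coframe $\theta = h_t \, \dd x + v \, \dd t$ has nonzero torsion, and $\theta^\ast \omega$ is closed. A generic four-form on $\R^9$ has $\g = 0$ \citep{AVE1967}, and so it is not a Darboux type.

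	\item In codegree four, the signature argument leaves open whether the real Darboux types have nonempty interior.

	\item We do not know the optimal range in Theorem~\ref{thm:multidirac}. In particular, it says nothing about multi-Dirac structures of degree two or three that are not graphs.
\end{itemize}

\appendix

\section{Linear Maps Tangent to the Decomposable Two-Forms}

In this appendix, we prove an infinitesimal version of the classical description of the automorphisms of a Grassmannian.

\begin{lemma} \label{lem:tangent}
Let $m \ge 3$, and let $M$ be an endomorphism of $\La^2 V^\ast$ such that $\beta \wedge M \beta = 0$ for all decomposable $\beta$. Then there is a unique $Y \in \mathfrak{gl}(V)$ with $M \beta = Y \cdot \beta$ for all $\beta$.
\end{lemma}

\begin{proof}
Differentiating $\xi \wedge \eta \wedge M(\xi \wedge \eta) = 0$ with respect to $\eta$ gives
\[
	\xi \wedge e^i \wedge M(\xi \wedge \eta) + \xi \wedge \eta \wedge M(\xi \wedge e^i) = 0 .
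\]
Contract with $e_i$ and sum over $i$. With $y(\xi) = \sum_i \ii_{e_i} M(\xi \wedge e^i)$, the result is
\[
	(m-2) \, \xi \wedge M(\xi \wedge \eta) = \xi \wedge \eta \wedge y(\xi) .
\]
Define $Y_0$ by $Y_0 \cdot \xi = - y(\xi) / (m-2)$, and let $M' \beta = M \beta - Y_0 \cdot \beta$. Then $\xi \wedge M'(\xi \wedge \eta) = 0$, and by symmetry $\eta \wedge M'(\xi \wedge \eta) = 0$. So every nonzero decomposable form is an eigenvector of $M'$. As the Grassmannian is connected, $M'$ is a scalar $\lambda$, and we take $Y = Y_0 + \frac{\lambda}{2} \, \mathrm{id}$. Uniqueness holds because $\mathfrak{gl}(V)$ acts faithfully on $\La^2 V^\ast$.
\end{proof}

\section{Four-Vectors of Nonzero Signature}

In this appendix, we construct the four-vector used in Proposition~\ref{prop:four}.

\begin{lemma} \label{lem:signature}
If $\dim H \ge 10$, there is a $\Pi \in \La^4 H$ such that $Q_\Pi$ is nondegenerate and has more negative than positive squares.
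\end{lemma}

\begin{proof}
We identify forms and multivectors by a Euclidean metric. First let $H = \C^l$, with K\"ahler form $\sigma = \sum \dd x^i \wedge \dd y^i$, and take $\Pi = \sigma \wedge \sigma$. Under $U(l)$, the real two-forms split into three inequivalent irreducible summands: the line $\R \sigma$, the primitive $(1,1)$-forms, and the space $P$ of real parts of $(2,0)$-forms. Evaluating $Q_\Pi$ on
\[
	\sigma, \qquad \dd x^1 \wedge \dd y^1 - \dd x^2 \wedge \dd y^2, \qquad \dd x^1 \wedge \dd x^2 - \dd y^1 \wedge \dd y^2
\]
shows that it is positive, negative and positive definite on these summands, respectively. It thus has $l^2 - l + 1$ positive and $l^2 - 1$ negative squares.

Now let $H = \C^l \oplus \R e$. As $l \ge 5$, there is a nondegenerate complex three-form on $\C^l$. Let $\tau$ be its real part, and take $\Pi = \sigma \wedge \sigma + e \wedge \tau$. For a two-form $\beta$ and a one-form $\lambda$ on $\C^l$,
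\[
	Q_\Pi(\beta + e \wedge \lambda) = Q_{\sigma \wedge \sigma}(\beta) + 2 \langle \beta, \ii_\lambda \tau \rangle .
\]
The map $\lambda \mapsto \ii_\lambda \tau$ is injective and takes values in $P$, where $Q_{\sigma \wedge \sigma}$ is positive definite. Completing the square, we obtain $2l$ further negative squares.
\end{proof}

\end{document}
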